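\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Stheorem}{Signature Theorem}
\newtheorem*{Itheorem}{Inertia Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ce}{\mathbb{C}}
\newcommand{\er}{\mathbb{R}}
\newcommand{\quot}[2]{#1/\!\!/#2}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
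\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\hG}{\widehat G}
\newcommand{\hU}{\widehat U}
\newcommand{\hK}{\widehat K}
\newcommand{\Rey}{\mathcal R}
\newcommand{\Her}{\mathcal H}

\title[A Signature Theorem]{A Signature Theorem for quotients by real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a representation of a real reductive algebraic group $G$ we attach an explicit symmetric matrix of invariant polynomials. Its signature at a real point of the algebraic quotient counts the closed real orbits over that point, with positive weights given by the isotropy groups. This describes the image of the real points in the quotient, which Procesi and Schwarz determined for compact groups. We also show that every invariant semialgebraic set, in particular every real orbit, is defined by the signature of a single covariant quadratic form.
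\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a monic real polynomial of degree $d$ and let $s_k$ be the sum of the $k$-th powers of its complex roots. By the signature of a real symmetric matrix we mean the number of positive minus the number of negative eigenvalues. A classical theorem states

\medskip

(Hermite) \textit{The signature of $(s_{i+j})_{0\le i,j<d}$ is the number of distinct real roots of $f$.}

\medskip

The coefficients of $f$ are coordinates on the quotient $\ce^d/S_d$, and Hermite's matrix decides which real points of this quotient come from $\er^d$. The same question arises for every reductive group. Let $G^\ce\subset\Gl_n(\ce)$ be a reductive algebraic group defined over $\er$, possibly disconnected, whose group $G$ of real points is Zariski dense. Let $V$ be a real algebraic representation of $G$ and let $p_1,\dots,p_r$ generate $\er[V]^G$. We write $p=(p_1,\dots,p_r)\colon V^\ce\to\ce^r$ and denote by $Y:=p(V^\ce)\cap\er^r$ the set of real points of the algebraic quotient. The problem is to describe $p(V)\subset Y$. For compact groups it was solved in \cite{PS}, see also \cite{Broecker}.

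\medskip

(Procesi, Schwarz) \textit{If $G$ is compact, then $p(V)$ is the set of points of $Y$ at which the matrix $(\langle dp_i,dp_j\rangle)$ is positive semidefinite.}

\medskip

For noncompact $G$, the closed orbits are parameterized by the topological Hilbert quotient $\quot VG$, and $p$ induces a proper map $\quot VG\to Y$ with finite fibers (\cite{RS}, see also \cite{HS}). In general this map is neither injective nor surjective. Bremigan \cite{Bremigan} showed that it restricts to coverings over strata. St\"otzel \cite{St} described $\quot VG$ along its isotropy strata by means of quotients by normalizers. Acosta \cite{Acosta} expressed the nonempty fibers by Galois cohomology, and lifted sufficiently regular points of $Y$ after changing the real form. The problem of describing the image is singled out in \cite[\S2]{CKS}, and we know of no general solution beyond the compact case. No semidefiniteness condition can solve it (Example~\ref{ex:lorentz}).

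We give a solution in the form of Hermite's theorem. Let $G=K\exp(\liep)$ be a Cartan decomposition, let $C$ be the Casimir operator of the trace form, and let $\Rey\colon\er[V]\to\er[V]^G$ be the Reynolds operator. Let $c_V$ be the largest eigenvalue of $C$ on the exterior algebra $\Lambda V$, and let $\mathcal P\subset\er[V]$ be the sum of the eigenspaces of $C$ with eigenvalue at most $c_V$. Then
\[
\Omega:=\bigl(\mathcal P\otimes\Lambda(V\oplus\liep)\bigr)^K
\]
is a finitely generated $\er[V]^G$-module of polynomial maps from $V$ to the Euclidean space $\Lambda(V\oplus\liep)$. We choose generators $\omega_1,\dots,\omega_s$ and call
\[
\Her:=\bigl(\Rey\langle\omega_i,\omega_j\rangle\bigr)_{i,j}
\]
the \emph{Hermite matrix} of $V$. Its entries are polynomial functions on $Y$. Every closed orbit contains a point $x$ with $G_x=K_x\exp(\liep_x)$, where $\liep_x=\liep\cap\lieg_x$. We give the orbit the weight
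\[
\nu(x):=\dim\Lambda(V\oplus\liep_x)^{K_x}\ge1 .
\]
The weight depends only on the conjugacy class of $G_x$, that is, on the isotropy stratum in the sense of \cite{St}. Our first main result is the following.

\begin{Stheorem}
For every $y\in Y$ we have
\[
\sign\Her(y)=\sum\nu(x),
\]
where the sum runs over the closed orbits $G\cdot x\subset V$ with $p(x)=y$. In particular
\[
p(V)=\{y\in Y;\ \sign\Her(y)>0\}.
\]
\end{Stheorem}

There is no assumption on $y$ or on the isotropy groups.

Invariants cannot distinguish the real orbits over a given point of $Y$. Over the complex numbers the remedy for the analogous defect is to use covariants (\cite{Gram}).

\medskip

(Gram) \textit{Every invariant algebraic subset of a representation is the zero set of a covariant.}

\medskip

Our second main result is the real counterpart of this statement. A \emph{quadratic covariant} is a $G$-equivariant polynomial map $q\colon V\to S^2W^*$, where $W$ is another representation. Its signature is an invariant semialgebraic function $V\to\mathbb Z$. We prove that, up to a power of $2$, there are no other such functions.

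\begin{Itheorem}
Let $\varphi\colon V\to\mathbb Z$ be a $G$-invariant semialgebraic function. Suppose that the orbits on which $\varphi\ne0$ have a semialgebraic set of representatives of dimension at most $m$. Then there is a quadratic covariant $q$ with
\[
\sign q(x)=2^{n+m}\varphi(x)\quad\text{for all }x\in V.
\]
For all $n\ge 1$ and $m\ge 0$ there are examples in which no smaller positive factor is possible.
\end{Itheorem}

The hypothesis always holds with $m=\dim V$. Thus every invariant semialgebraic set has the form $\{\sign q>0\}$. This applies to the isotropy strata and to all orbits, closed or not. In particular, two points of $V$ are $G$-conjugate if and only if every quadratic covariant has the same signature at both. For $\Gl_n(\er)$ acting on quadratic forms, Sylvester's law of inertia says that the identity covariant suffices. For tuples of matrices up to similarity, ranks of linear pencils suffice by \cite{DKMV}. For the trivial group the statement comes down to Br\"ocker's bound on the stability index, which we use. In Section~\ref{sec:topology} we show that quadratic covariants also determine the topology of $\quot VG$.

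In contrast to the Signature Theorem, the Inertia Theorem does not produce an explicit form, and we prove no bound on its degree. We also need $G$ to be algebraic, which is not assumed in \cite{St}. For example, no quadratic covariant separates the two open orbits of $\er^{>0}$ on $\er$.

Both theorems come from a single virtual character of the compact form of $G^\ce$ extended by complex conjugation. It is obtained from $\Lambda V$ by Segal's induction \cite{Segal}. The other tools are also borrowed. The passage from $N^+\oplus N^-$ to $N^+\oplus\im N^-$ occurs in \cite{PS}, and signatures are computed by means of extended groups in \cite{ALTV}. The bound $c_V$ comes from Kuga's lemma.

\section{Real structures and induction}

\subsection{Real reductive groups}\label{subsec:groups}

By a $G$-module we mean a finite dimensional real vector space $V$ with an algebraic representation of $G^\ce$ on $V^\ce$ which is defined over $\er$. Zariski density of $G$ is not used in Sections~\ref{subsec:groups}, \ref{subsec:induction} and \ref{subsec:orthogonal}. So these sections apply to every reductive subgroup of $\Gl_n(\ce)$ defined over $\er$.

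Let $\sigma$ be complex conjugation on $\ce^n$. The group $\hG:=G^\ce\cup G^\ce\sigma$ acts $\er$-linearly on $V^\ce$ for every $G$-module $V$, with $\sigma$ acting by conjugation. We fix a maximal compact subgroup $\hU=U\cup U\sigma$ of $\hG$ containing $\sigma$. Then $U$ is a compact real form of $G^\ce$. With $K:=G\cap U$ and $\liep:=\lieg\cap\im\lieu$ we have $G=K\exp(\liep)$ and $\lieu=\liek\oplus\im\liep$. The centralizer of $\sigma$ in $\hU$ is $\hK:=K\times\{1,\sigma\}$. Invariant measures on compact groups and their orbits have mass one.

We equip $V^\ce$ with a $\hU$-invariant Hermitian norm. For the resulting inner product on $V$, the group $K$ acts by orthogonal and $\liep$ by symmetric operators. The form $\tr(\xi\eta)$ is positive definite on $\liep$ and negative definite on $\liek$. Let $(\xi_i)$ and $(\kappa_l)$ be orthonormal bases of $\liep$ and $\liek$ for this form and its negative, respectively. Then
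\[
C=\sum_i\xi_i^2-\sum_l\kappa_l^2 .
\]
This is also the nonnegative Laplacian of $U$. It commutes with $\hU$, and for each $c$ only finitely many irreducible representations of $U$ have eigenvalue at most $c$.

\subsection{Minimal vectors}

For $y\in Y$ let $M_y$ be the set of vectors of minimal norm in $p^{-1}(y)\subset V^\ce$. It is stable under $\hU$. The following facts are contained in \cite{KN} and \cite{RS}.

\begin{theorem}\label{thm:KN}
Let $y\in Y$ and $v\in M_y$.
\begin{enumerate}
\item We have $M_y=U\cdot v$. The orbit $G^\ce\cdot v$ is the only closed orbit in $p^{-1}(y)$, and $G^\ce_v$ is the complexification of $U_v$.
\item The closed $G$-orbits in $p^{-1}(y)\cap V$ are the $G$-orbits in $G^\ce\cdot v\cap V$. They are finite in number, and each meets $M_y$ in exactly one $K$-orbit. For $x\in M_y\cap V$ we have $G_x=K_x\exp(\liep_x)$.
\item The closure of every $G$-orbit in $V$ contains exactly one closed orbit, and $p$ maps closed $G$-invariant subsets of $V$ onto closed sets.
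\end{enumerate}
\end{theorem}

\subsection{An induced character}\label{subsec:induction}

Let $J\subset\Gamma$ be compact Lie groups and let $\psi$ be the character of a real representation $A$ of $J$. Following \cite[\S2]{Segal}, let $\Ind_J^\Gamma\psi$ be the character of the index of $\nabla+\nabla^*$, acting from even to odd differential forms on $\Gamma/J$ with values in $\Gamma\times^JA$. Here $\nabla$ is an invariant connection. This is a difference of characters of real representations of $\Gamma$. We use two of its properties. Frobenius reciprocity, applied to the spaces of forms, gives
\begin{equation}\label{eq:frobenius}
\int_\Gamma f\cdot\Ind_J^\Gamma\psi=\int_Jf(j)\,\psi(j)\det\bigl(1-j\,|\,T_{eJ}(\Gamma/J)\bigr)\,dj
\end{equation}
for every character $f$ of $\Gamma$. The fixed point formula (see \cite[\S2]{Oliver}) gives
\begin{equation}\label{eq:fixed}
(\Ind_J^\Gamma\psi)(g)=\sum_Fe(F)\,\psi(u_F^{-1}gu_F)
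\end{equation}
for every $g\in\Gamma$. Here $F$ runs through the connected components of the fixed point set $(\Gamma/J)^g$, the number $e(F)$ is the Euler characteristic, and $u_FJ$ is any point of $F$. The value $\psi(u_F^{-1}gu_F)$ does not depend on the choice of this point.

Let $V$ be a $G$-module and let $\psi_V$ be the character of $\hK$ on $\Lambda V$. Since $\sigma$ acts trivially on $V$, we have $\psi_V(k\sigma)=\det(1+k\,|\,V)$. We define
\[
\Psi_V:=\Ind_{\hK}^{\hU}\psi_V .
\]
Let $\varepsilon$ be the nontrivial character of $\hU/U$. We apply \eqref{eq:frobenius} to $(1-\varepsilon)f$. Since $\sigma$ acts on $\lieu/\liek=\im\liep$ by $-1$, we obtain
\begin{equation}\label{eq:twisted}
\int_Uf(u\sigma)\Psi_V(u\sigma)\,du=\int_Kf(k\sigma)\det(1+k\,|\,V\oplus\liep)\,dk .
\end{equation}

The next proposition is the reason for choosing $\Lambda V$.

\begin{proposition}\label{prop:mean}
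Let $v\in V^\ce$ and assume that $M:=U\cdot v$ is $\sigma$-stable. Then the mean value of $\Psi_V$ on the coset $\hU_v\cap U\sigma$ is
\[
\sum_{K\cdot x\subset M\cap V}\dim\Lambda(V\oplus\liep_x)^{K_x}.
\]
\end{proposition}

\begin{proof}
The tangent space of the compact manifold $M\cap V=M^\sigma$ at $x$ is $(\lieu\cdot x)^\sigma=\liek\cdot x$, so the sum is finite. Put
\[
Q:=\hU/\hK,\qquad Q_0:=\{u\hK\in Q;\ u^{-1}v\in V\}.
\]
The $\hU_v$-orbits in $Q_0$ correspond bijectively to the $K$-orbits in $M\cap V$. If $u\in U$ and $x=u^{-1}v\in V$, then translation by $u^{-1}$ identifies the orbit through $u\hK$ with $\hU_x/\hK_x$.

Let $g\in\hU_v\cap U\sigma$ and let $u\hK\in Q^g$. Then $u^{-1}gu=k\sigma$ with $k\in K$, and this element fixes $u^{-1}v$. Writing $u^{-1}v=x'+\im x''$ with $x',x''\in V$, we get $kx''=-x''$. So if $\psi_V(k\sigma)=\det(1+k\,|\,V)$ is nonzero, then $x''=0$ and $u\hK\in Q_0$. Hence every component of $Q^g$ on which $\psi_V(u^{-1}gu)$ is nonzero lies in $Q_0$. We apply \eqref{eq:fixed} to $Q$ and to each of the $\hU_v$-orbits in $Q_0$. This gives
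\[
\Psi_V(g)=\sum_{K\cdot x\subset M\cap V}\bigl(\Ind_{\hK_x}^{\hU_x}\psi_V\bigr)(u_x^{-1}gu_x),
\]
where $u_x\in U$ satisfies $u_xx=v$. As $g$ runs through $\hU_v\cap U\sigma$, the element $u_x^{-1}gu_x$ runs through $U_x\sigma$. We have $\lieu_x=\liek_x\oplus\im\liep_x$, so \eqref{eq:twisted} holds for the pair $\hK_x\subset\hU_x$ as well. With $f=1$ it shows that the mean value of the term belonging to $x$ is
\[
\int_{K_x}\det(1+k\,|\,V\oplus\liep_x)\,dk=\dim\Lambda(V\oplus\liep_x)^{K_x}.\qedhere
\]
\end{proof}

\subsection{Orthogonal modules}\label{subsec:orthogonal}

Let $E$ be a $G$-module and let $a\in G^\ce$ satisfy $a\bar a=1$, so that $a\sigma$ is an involution. Then
\[
E_a:=\{e\in E^\ce;\ a\bar e=e\}
\]
is a real form of $E^\ce$. A real symmetric bilinear form on $E$ whose complex bilinear extension is $G^\ce$-invariant takes real values on $E_a$.

\begin{proposition}\label{prop:detect}
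There is a $G$-module $E$ with a nondegenerate $G^\ce$-invariant real symmetric bilinear form $b$ which has the following property. For $a\in U$ with $a\bar a=1$, the signature of $b$ on $E_a$ is $2^n$ if $a\sigma$ is $U$-conjugate to $\sigma$, and it is $0$ otherwise.
\end{proposition}

\begin{proof}
Consider $\Psi:=\Psi_{\er^n}$. If $u^{-1}(a\sigma)u=k\sigma$ with $k\in K$, then $k^2=1$. So $\det(1+k\,|\,\er^n)$ vanishes unless $k=1$, in which case it is $2^n$. The set of cosets $u\hK$ with $u^{-1}(a\sigma)u=\sigma$ is a point if $a\sigma$ is conjugate to $\sigma$, and it is empty otherwise. By \eqref{eq:fixed}, $\Psi(a\sigma)$ is $2^n$ in the first case and $0$ in the second.

Write $\Psi$ as the difference of the characters of orthogonal representations $N_0$ and $N_1$ of $\hU$. On $U\sigma$ it agrees with the character of $N:=N_0\oplus(N_1\otimes\varepsilon)$. Let $N^\pm$ be the eigenspaces of $\sigma$ in $N$. We put $E:=N^+\oplus\im N^-\subset N^\ce$ and let $b$ be the complex bilinear extension of the inner product. The action of $U$ extends to an action of $G^\ce$ on $N^\ce=E^\ce$ which preserves $b$.

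Conjugation with respect to $E$ is given by $\overline{w+\im w'}=\sigma w-\im\sigma w'$ for $w,w'\in N$. It satisfies $\overline{ue}=\bar u\bar e$ for $u\in U$, hence for $u\in G^\ce$. So $E$ is a $G$-module. The space $E_a$ consists of the vectors $w+\im w'$ with $a\sigma w=w$ and $a\sigma w'=-w'$. Therefore the signature of $b$ on $E_a$ is $\tr(a\sigma\,|\,N)=\Psi(a\sigma)$.
\end{proof}

\section{The Signature Theorem}

\subsection{The Hermite matrix}

Let $\mathcal P_c\subset\er[V]$ be the sum of the eigenspaces of $C$ with eigenvalue at most $c$. It is a finite sum of isotypic components, so it is a finitely generated $\er[V]^G$-module. The same then holds for $\Omega_c:=(\mathcal P_c\otimes\Lambda(V\oplus\liep))^K$. For $y\in Y$ we define a symmetric bilinear form on $\Omega_c$ by
\[
h_y(\omega,\eta):=\bigl(\Rey\langle\omega,\eta\rangle\bigr)(y)=\int_{M_y}\langle\omega,\eta\rangle .
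\]
In the integral, the real polynomial $\langle\omega,\eta\rangle$ is extended holomorphically to $V^\ce$. The equality holds because $\Rey$ is averaging over $U$.

For $f\in\er[V]^G$ the elements $(f-f(y))\omega$ lie in the radical of $h_y$. So module generators of $\Omega_c$ span $\Omega_c$ modulo the radical. In particular $h_y$ has finite rank, and
\[
\sign\Her(y)=\sign(h_y\,|\,\Omega_{c_V})
\]
for every choice of generators.

\begin{example}
If $G$ is compact, then $\Her$ is the Gram matrix of generators of the module of invariant polynomial differential forms. For $G=\{\pm1\}$ and $V=\er$ we have $y=x^2$ and $\Her=\operatorname{diag}(1,y)$. Up to a factor this is Hermite's matrix of $t^2-y$.
\end{example}

\begin{example}
Let $G=\operatorname{SO}(2,1)$ act on $V=\er^3$, with $y=x_1^2+x_2^2-x_3^2$. Then $K\cong\operatorname O(2)$, and $\mathcal P$ is generated by $1,x_1,x_2,x_3$. The trivial, the standard and the determinant representation of $K$ occur in $\Lambda(V\oplus\liep)$ with multiplicities $6$, $8$ and $6$. Since $\Rey(x_1^2)=\Rey(x_2^2)=-\Rey(x_3^2)=y/3$, suitable generators give
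\[
\Her=\operatorname{diag}(I_6,\ yI_8,\ -yI_6).
\]
The signature is $8$, $6$ or $4$ according as $y$ is positive, zero or negative. In each case there is one closed orbit. The isotropy groups are $\operatorname{SO}(1,1)$, $G$ and $\operatorname{SO}(2)$, and their weights are $8$, $6$ and $4$.
\end{example}

\begin{example}\label{ex:lorentz}
Let $G=\operatorname O(3,1)$ act by conjugation on the self-adjoint endomorphisms of Minkowski space. Then $p$ is given by the characteristic polynomial, and $p(V)$ consists of the monic quartics with at most one pair of nonreal roots. The quartic $(t^2-\alpha)((t-1)^2-\beta)$ lies in $p(V)$ if and only if $\alpha\ge0$ or $\beta\ge0$.

If a nonzero polynomial in $\alpha,\beta$ is nonnegative on these three quadrants, then its lexicographically lowest term has even exponents and a positive coefficient. Hence finitely many such polynomials are simultaneously positive somewhere in the remaining quadrant. So $p(V)$ is not defined by finitely many simultaneous inequalities $f_j\ge0$. In particular it is not the locus where a polynomial matrix is positive semidefinite.
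\end{example}

\subsection{The proof of the Signature Theorem}

We fix $y\in Y$. We first compute the signature on $\Omega_c$ for large $c$, and then show that eigenvalues above $c_V$ do not contribute.

\begin{lemma}\label{lem:large}
For all sufficiently large $c$ we have $\sign(h_y\,|\,\Omega_c)=\sum\nu(x)$, where the sum runs over the closed $G$-orbits in $p^{-1}(y)\cap V$.
\end{lemma}

\begin{proof}
Let $v\in M_y$. Among the real-valued $U$-finite functions on $M_y$, let $F_c$ be the sum of the eigenspaces of $C$ with eigenvalue at most $c$. This is a finite dimensional representation of $\hU$. Let $\chi_c$ be its character and let $F_c^\pm$ be the eigenspaces of $\sigma$.

By Theorem~\ref{thm:KN}\,(1), every complex-valued $U$-finite function on $M_y$ is the restriction of a polynomial. So $\mathcal P_c\otimes\ce$ restricts onto $F_c\otimes\ce$. A real polynomial $f$ satisfies $f(\bar w)=\overline{f(w)}$. Hence $\mathcal P_c$ restricts into the real form $F_c^+\oplus\im F_c^-$, and therefore onto it. The form $\int_{M_y}ff'$ is positive definite on $F_c^+$ and negative definite on $\im F_c^-$, and these spaces are orthogonal. We tensor with $\Lambda(V\oplus\liep)$, take $K$-invariants and use \eqref{eq:twisted}. This gives
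\[
\sign(h_y\,|\,\Omega_c)=\int_K\chi_c(k\sigma)\det(1+k\,|\,V\oplus\liep)\,dk=\int_{\hU}\chi_c\cdot(1-\varepsilon)\Psi_V .
\]

Write $(1-\varepsilon)\Psi_V=\sum_\lambda m_\lambda\chi_\lambda$ as a finite sum of irreducible complex characters of $\hU$. Let $c$ be at least the eigenvalue of $C$ on each $\lambda$ which occurs. Since $M_y=\hU/\hU_v$, each of these $\lambda$ has multiplicity $\dim\lambda^{\hU_v}$ in $F_c\otimes\ce$. Thus
\[
\sign(h_y\,|\,\Omega_c)=\sum_\lambda m_\lambda\dim\lambda^{\hU_v}=\int_{\hU_v}(1-\varepsilon)\Psi_V .
\]
The last integral is the mean value of $\Psi_V$ on $\hU_v\cap U\sigma$. The claim follows from Proposition~\ref{prop:mean} and Theorem~\ref{thm:KN}\,(2).
\end{proof}

We identify $\Lambda(V\oplus\liep)$ with $\Lambda V\otimes\Lambda\liep$. The computation in the next proof is that of Kuga's lemma (\cite[II.2]{BW}). We repeat it because our form is indefinite.

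\begin{lemma}\label{lem:kuga}
Let $A\subset\er[V]$ and $B\subset\Lambda V$ be eigenspaces of $C$ with eigenvalues $c_A>c_B$. Then $h_y$ has signature zero on $(A\otimes B\otimes\Lambda\liep)^K$.
\end{lemma}

\begin{proof}
For $\xi\in\lieg$ let $\xi_A$ and $\xi_B$ be the actions on the first and second factor. Put $s(\xi):=\xi_B+\xi_A$ and $t(\xi):=\xi_B-\xi_A$. Then $[s(\xi),t(\eta)]=t([\xi,\eta])$ and $t(\xi)s(\xi)=\xi_B^2-\xi_A^2$. Let $e_i$ be exterior multiplication by $\xi_i$ on $\Lambda\liep$ and let $\iota_i$ be its adjoint. The operators
\[
\delta:=\sum_is(\xi_i)e_i,\qquad\delta^*:=\sum_it(\xi_i)\iota_i
\]
commute with $K$. They are adjoint with respect to $h_y$, because $\liep$ acts by symmetric operators on $B$ and by skew-symmetric operators for the invariant form $\Rey(ff')(y)$ on $A$. On $K$-invariants, $\delta$ is the differential of relative Lie algebra cohomology with coefficients in $A\otimes B$. So $\delta^2=0$ there. Moreover
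\[
\delta\delta^*+\delta^*\delta=\sum_it(\xi_i)s(\xi_i)+\sum_{i,j}t([\xi_i,\xi_j])e_i\iota_j .
\]
Invariance of the trace form gives $[\xi_i,\xi_j]=\sum_l\langle\xi_i,[\kappa_l,\xi_j]\rangle\kappa_l$. Hence the last sum is $\sum_lt(\kappa_l)\ad(\kappa_l)$, with $\ad(\kappa_l)$ acting on $\Lambda\liep$. On $K$-invariants we have $\ad(\kappa_l)=-s(\kappa_l)$, and therefore $\delta\delta^*+\delta^*\delta=c_B-c_A$.

It follows that the self-adjoint operator $T:=\delta+\delta^*$ satisfies
\[
h_y(T\omega,T\eta)=(c_B-c_A)\,h_y(\omega,\eta).
\]
It induces an automorphism of the finite dimensional quotient by the radical which multiplies the form by a negative number. So the signature is zero.
\end{proof}

The operator $C$ is self-adjoint on $\er[V]$ for the form $\Rey(ff')(y)$, and on $\Lambda V$ for the inner product. So $\Omega_c$ is the $h_y$-orthogonal sum of the spaces $(A\otimes B\otimes\Lambda\liep)^K$ with $c_A\le c$. We always have $c_B\le c_V$. By Lemma~\ref{lem:kuga}, $\sign(h_y\,|\,\Omega_c)$ is therefore independent of $c\ge c_V$, and Lemma~\ref{lem:large} gives the formula of the Signature Theorem.

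By Theorem~\ref{thm:KN}\,(3), a nonempty fiber of $p|V$ contains a closed orbit. Since all weights are positive, the description of $p(V)$ follows. \qed

\begin{remark}
Let $X\subset V$ be an invariant real algebraic set with Zariski closure $X^\ce$. For $y\in p(X^\ce)\cap\er^r$, the closed complex orbit over $y$ lies in $X^\ce$. So $p(X)$ is the subset of $p(X^\ce)\cap\er^r$ on which $\sign\Her>0$. This covers actions on real affine varieties, since these embed equivariantly into representations.
\end{remark}

\section{The Inertia Theorem}

\subsection{Signature functions}

We call $\varphi\colon V\to\mathbb Z$ a \emph{signature function} if $\varphi=\sign q$ for a quadratic covariant $q$. Orthogonal sums, negatives and tensor products show that the signature functions form a ring. We need three ways of producing them.

In what follows, constructible means constructible in the complex Zariski topology. A subset of a complexified $G$-module is \emph{admissible} if it is constructible and $\hG$-stable. A map is admissible if its graph is.

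\begin{lemma}\label{lem:admissible}
Let $Z\subset V^\ce$ and $q\colon Z\to S^2(W^\ce)^*$ be admissible. Then the function which equals $\sign q$ on $Z\cap V$ and vanishes elsewhere on $V$ is a signature function.
\end{lemma}

\begin{proof}
For a finite dimensional submodule $A\subset\er[V]$, define a quadratic covariant $e_A$ with values in $S^2A^*$ by $e_A(x)(f,f'):=f(x)f'(x)$. Its signature is $0$ on the zero set of $A$ and $1$ elsewhere. So the characteristic function of the real points of a closed admissible set is a signature function.

We now use induction on $\dim Z$. In characteristic zero, a map with constructible graph is a morphism on some dense open subset of $\overline Z$ contained in $Z$. The union $Z_0$ of all such subsets is admissible, and $\dim(Z\setminus Z_0)<\dim Z$. So we may assume $Z=Z_0$.

Let $I\subset\ce[V]$ be the ideal of all $f$ which vanish on $\overline Z\setminus Z$ and for which $fq$ extends to a morphism on $\overline Z$. It is $\hG$-stable and its zero set is $\overline Z\setminus Z$. Choose a finite dimensional submodule $A\subset\er[V]$ which generates $I$. Then $e_A\otimes q$ extends to a morphism on $\overline Z$ which vanishes outside $Z$ and has the same signature as $q$ on $Z\cap V$. We extend it to a polynomial map on $V^\ce$ and average over $\hU$. This gives a quadratic covariant with the same values on $\overline Z$. It remains to multiply its signature by the characteristic function of $\overline Z\cap V$.
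\end{proof}

The next lemma is an equivariant form of Hermite's construction.

\begin{lemma}\label{lem:sum}
Let $G$ act trivially on $\er^k$ and let $\varphi$ be a signature function on $V\oplus\er^k$. Assume that for each $x\in V$ only finitely many values $\varphi(x,t)$ are nonzero. Then $x\mapsto\sum_t\varphi(x,t)$ is a signature function on $V$.
\end{lemma}

\begin{proof}
By induction we may assume $k=1$. Let $\varphi=\sign q$, where $q$ has values in $S^2W^*$, and let $S:=\{\varphi\ne0\}$. This is an invariant semialgebraic set with finite fibers over $V$.

We claim that every such set lies in an admissible set $T\subset V^\ce\times\ce$ with finite fibers $T_x$ over $V^\ce$. The Zariski closure $\overline S$ is admissible and has complex dimension $\dim S$. So $Z':=\{x;\ \{x\}\times\ce\subset\overline S\}$ has smaller dimension, and so does $S\cap(Z'\times\ce)$. The set $\overline S\setminus(Z'\times\ce)$ has finite fibers. The claim follows by induction on $\dim S$.

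The sets $Z_d:=\{x;\ |T_x|=d\}$ form a finite admissible partition of $V^\ce$. Let $W_d$ be the module of $W$-valued polynomials in $t$ of degree less than $d$. Then
\[
q_d(x)(w,w'):=\sum_{t\in T_x}q(x,t)\bigl(w(t),w'(t)\bigr)
\]
defines an admissible map $Z_d\to S^2(W_d^\ce)^*$. For real $x$, evaluation at the points of $T_x$ decomposes $W_d$ orthogonally. Each real $t\in T_x$ contributes $W$ with the form $q(x,t)$. Each pair of nonreal points contributes $W^\ce$ with the form $2\operatorname{Re}q(x,t)$, whose signature is zero. So $\sign q_d(x)=\sum_t\varphi(x,t)$, and Lemma~\ref{lem:admissible} applies.
\end{proof}

The third lemma is well known and does not involve the group.

\begin{lemma}\label{lem:broecker}
Let $\Sigma\subset\er^k$ be semialgebraic of dimension at most $m$. Then $2^m\mathbf 1_\Sigma$ is a signature function for the trivial action.
\end{lemma}

\begin{proof}
We use induction on $d:=\dim\Sigma$. Characteristic functions of algebraic sets are signature functions, which settles the case $d=0$. Let $d\ge1$. Up to a set of smaller dimension, $\Sigma$ is a disjoint union of basic open subsets of irreducible algebraic sets $Z$ of dimension $d$. By the theorem of Br\"ocker and Scheiderer (\cite[\S6.5]{BCR}), each of these subsets is defined in $Z$ by $d$ inequalities $f_j>0$. The function $\mathbf 1_Z\prod_j(1+\sign f_j)$ equals $2^d$ times its characteristic function outside a set of smaller dimension. We multiply by $2^{m-d}$. The remaining error is $2^m$ times an integer-valued function of lower dimensional support, provided that we also multiply by $\sign(f_1\cdots f_d)^2$. So the induction hypothesis applies to it.
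\end{proof}

\subsection{Single orbits}

Let $W$ be a $G$-module. We call a pair $(z,\beta)\in V\times S^2W^*$ \emph{adapted} if $\beta$ is fixed by $G_z^\ce$ and if for all $g\in G^\ce$ with $gz\in V$ we have
\[
\sign(g\beta)=\begin{cases}2^n&\text{if }gz\in G\cdot z,\\0&\text{otherwise.}\end{cases}
\]
Here $g\beta$ is real, since $g^{-1}\bar g\in G_z^\ce$. The set of adapted pairs is semialgebraic and $G$-invariant.

The orbit of $z$ need not be closed, so $G_z^\ce$ need not be reductive. Let $R_z$ be its unipotent radical. For $z\in V$ there is a Levi decomposition $G_z^\ce=L^\ce\ltimes R_z$ with $L^\ce$ defined over $\er$ (\cite{Mostow}). Let $(E,b)$ be given by Proposition~\ref{prop:detect} for the group $L^\ce\subset\Gl_n(\ce)$. We let $R_z$ act trivially on $E^\ce$.

\begin{lemma}\label{lem:adapted}
Let $\rho\colon W\to E$ be a linear surjection whose complexification is $G_z^\ce$-equivariant. Then $(z,\rho^*b)$ is adapted.
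\end{lemma}

\begin{proof}
Put $\beta:=\rho^*b$. Let $gz\in V$ and $a:=g^{-1}\bar g$. Then $a\sigma=g^{-1}\sigma g$ is an involution in $\hG_z=G_z^\ce\cup G_z^\ce\sigma$. Let $\hU_L=U_L\cup U_L\sigma$ be the compact group chosen for $L^\ce$. It is maximal compact in $\hG_z$, because $R_z$ has no nontrivial compact subgroup. In a Lie group with finitely many components, every compact subgroup is conjugate under the identity component to a subgroup of a given maximal compact subgroup (\cite[Ch.~XV]{Hochschild}). Replacing $g$ by $gh$ with $h\in G_z^\ce$ changes neither $gz$ nor $g\beta$. So we may assume $a\in U_L$.

The map $\rho\circ g^{-1}$ sends $W$ into $E_a$, and its image spans $E^\ce$ over $\ce$. Hence the image is $E_a$, and $\sign(g\beta)$ is the signature of $b$ on $E_a$. If it is nonzero, then $a\sigma=u\sigma u^{-1}$ with $u\in U_L$. In that case $gu$ commutes with $\sigma$, so $gu\in G$ and $gz\in G\cdot z$. Conversely, if $gz\in G\cdot z$, we may take $g\in G$. Then $a=1$ and the signature is $2^n$.
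\end{proof}

\begin{proposition}\label{prop:uniform}
There is a $G$-module $W$ such that every $z\in V$ belongs to an adapted pair $(z,\beta)\in V\times S^2W^*$.
\end{proposition}

\begin{proof}
Since $\ce$ is uncountable, every countable cover of a constructible set by constructible sets has a finite subcover. We use this twice. For $z\in V^\ce$ we have
\[
R_z=\{h\in G_z^\ce;\ \tr(hh')=\tr(h')\text{ for all }h'\in G_z^\ce\}.
\]
Indeed, $R_z$ acts trivially on the composition factors of $\ce^n$, and the right hand side is a closed normal subgroup consisting of unipotent elements. By Chevalley's theorem on constructible sets it follows that
\[
Z_L:=\{z\in V^\ce;\ G_z^\ce=L^\ce\cdot R_z\}
\]
is constructible for every reductive subgroup $L^\ce\subset G^\ce$.

The closed subgroups of $U$ form countably many conjugacy classes (\cite[\S1.7]{Palais}), hence so do the reductive subgroups of $G^\ce$. The sets $G^\ce\cdot Z_L$ cover $V^\ce$, so only finitely many classes occur as Levi subgroups of isotropy groups. If $L^\ce$ is defined over $\er$, then its conjugates defined over $\er$ correspond to the real points of the quotient of $G^\ce$ by the normalizer of $L^\ce$. These form finitely many $G$-orbits (\cite[\S6]{BS}). Thus finitely many sets $G\cdot(Z_L\cap V)$, with $L^\ce$ defined over $\er$, cover $V$. Since we may take direct sums of modules, it suffices to treat one set $Z_L\cap V$. Let $(E,b)$ belong to $L^\ce$.

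For a $G$-module $W$, let $Z_{L,W}$ be the set of $z\in Z_L$ for which there is a linear surjection $W^\ce\to E^\ce$ that is $L^\ce$-equivariant and $R_z$-invariant. This set is constructible. The orbit $G^\ce/G_z^\ce$ is quasi-affine. By \cite{BHM}, every representation of $G_z^\ce$ is therefore a subrepresentation, and dually a quotient, of a representation of $G^\ce$. The latter is a summand of some $W^\ce$. So the countably many sets $Z_{L,W}$ cover $Z_L$. Passing to a finite subcover and a direct sum, we get $Z_{L,W}=Z_L$ for a single $W$.

For real $z\in Z_L$, the space of $G_z^\ce$-equivariant linear maps $W^\ce\to E^\ce$ is defined over $\er$. The surjections form a nonempty Zariski open subset of it, so one of them is real. Now Lemma~\ref{lem:adapted} applies.
\end{proof}

\subsection{The proof of the Inertia Theorem}

We use semialgebraic choice: a semialgebraic equivalence relation has a semialgebraic set of representatives, and a semialgebraic surjection has a semialgebraic section (\cite[Ch.~6, \S1]{vdD}).

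It suffices to treat the characteristic function of an invariant semialgebraic set $S$ whose orbits have a set of representatives of dimension at most $m$. Let $W$ be as in Proposition~\ref{prop:uniform}. Let $P:=V\oplus S^2W^*$, which we regard as a parameter space with the \emph{trivial} action of $G$. By semialgebraic choice there is a semialgebraic set $\Sigma\subset P$ of adapted pairs, with $\dim\Sigma\le m$, such that $(z,\beta)\mapsto G\cdot z$ is a bijection from $\Sigma$ onto $S/G$.

Consider the set
\[
Z:=\{(x,z,\beta)\in V^\ce\times P^\ce;\ x\in G^\ce\cdot z\text{ and }G_z^\ce\text{ fixes }\beta\}
\]
and the map $(gz,z,\beta)\mapsto g\beta$ on $Z$. The map is well defined, and both are admissible. Lemma~\ref{lem:admissible} gives a signature function $\varphi_1$ on $V\oplus P$ with
\[
\varphi_1(x,z,\beta)=2^n\,\mathbf 1_{G\cdot z}(x)\quad\text{for }(z,\beta)\in\Sigma .
\]
By Lemma~\ref{lem:broecker}, the product $\varphi_2:=\varphi_1\cdot2^m\mathbf 1_\Sigma(z,\beta)$ is a signature function as well. If $x\notin S$, then $\varphi_2(x,\cdot)$ vanishes. If $x\in S$, it is nonzero at exactly one point of $P$, where its value is $2^{n+m}$. By Lemma~\ref{lem:sum}, $2^{n+m}\mathbf 1_S$ is a signature function.

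It remains to show that the factor is optimal. Let $G=\Gl_n(\er)$ act on $S^2(\er^n)^*\oplus\er^m$, trivially on the second summand. Let $S$ be the product of the cone of positive definite forms with the open positive orthant. Suppose that $\sign q=N\cdot\mathbf 1_S$. Restriction to diagonal forms gives a symmetric polynomial matrix on $\er^k$, where $k=n+m$. We diagonalize it over the field of rational functions. This yields nonzero polynomials $f_0,\dots,f_l$ with $\sign q=\sum_{j\ge1}\sign f_j$ wherever $f_0\ne0$.

Choose $0<t_1\ll\dots\ll t_k\ll1$. At the $2^k$ points $(\pm t_1,\dots,\pm t_k)$, each $f_j$ has the sign of its lexicographically lowest term. So the sum of $\sign f_j$ over these points is $0$ or $\pm2^k$. Exactly one of the points lies in $S$. Hence $2^k$ divides $N$. \qed

\section{The topology of $\quot VG$}\label{sec:topology}

The topological Hilbert quotient $\pi\colon V\to\quot VG$ assigns to a point the closed orbit in the closure of its orbit. As in \cite{St}, a subset of $V$ is called $G$-open if it is open and a union of fibers of $\pi$.

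We call a quadratic covariant $q\colon V\to S^2W^*$ \emph{unimodular} if $G$ acts on $W$ with determinant one. Then $\det q$ is an invariant polynomial. The signature is locally constant on nondegenerate forms, so
\[
D(q):=\{x\in V;\ \det q(x)\ne0,\ \sign q(x)>0\}
\]
is $G$-open.

\begin{theorem}
The sets $\pi(D(q))$, with $q$ unimodular, form a basis of the topology of $\quot VG$.
\end{theorem}

\begin{proof}
Let $O\subset V$ be $G$-open and let $G\cdot x\subset O$ be a closed orbit. We have to find $q$ with $x\in D(q)\subset O$. By Theorem~\ref{thm:KN}, the orbit $G^\ce\cdot x$ is closed and $L^\ce:=G_x^\ce$ is reductive. Let $(E,b)$ belong to $L^\ce$. By the proof of Proposition~\ref{prop:uniform} and complete reducibility, there is a $G$-module $A$ which decomposes as $E\oplus E'$ under $L^\ce$. Then
\[
W:=A\oplus A^*\cong E\oplus E\oplus(E'\oplus E'^*)
\]
carries the nondegenerate $L^\ce$-invariant form $\beta:=b\oplus b\oplus b'$, where $b'$ is the hyperbolic form. The map $gx\mapsto g\beta$ is a $\hG$-equivariant morphism on the closed orbit $G^\ce\cdot x$. By extending and averaging over $\hU$ we obtain a unimodular quadratic covariant $q_0$ with $q_0(x)=\beta$.

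The form $b'$ has signature zero on every space $(E'\oplus E'^*)_a$, because $E'_a$ is an isotropic subspace of half the dimension. The proof of Lemma~\ref{lem:adapted} therefore shows that on $G^\ce\cdot x\cap V$ we have $\sign q_0=2^{n+1}\mathbf 1_{G\cdot x}$. By Theorem~\ref{thm:KN}\,(2) it follows that
\[
D(q_0)\cap p^{-1}(p(x))=\pi^{-1}(\pi(x))\subset O .
\]
Hence the closed invariant set $B:=\{\det q_0=0\}\cup(D(q_0)\setminus O)$ does not meet $p^{-1}(p(x))$. Its image $p(B)$ is closed by Theorem~\ref{thm:KN}\,(3). So for small $\epsilon>0$ the invariant polynomial $f:=\epsilon-\|p-p(x)\|^2$ is negative on $B$. For $q:=q_0\oplus fq_0$ we get $D(q)=D(q_0)\cap\{f>0\}$, and therefore $x\in D(q)\subset O$.
\end{proof}

\end{document}
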